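\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof that the Eigenvalues of Sign Matrices Approximate the Spectra of Periodic Sign Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Chandler-Wilde, Chonchaiya and Lindner, proved by Hagger, says that the eigenvalues of the finite tridiagonal sign matrices form a dense subset of the union of the spectra of the periodic ones. We give a shorter, self-contained proof without Fourier transforms, determinants or transfer matrices. It rests on one lemma, which is obtained by inspecting a single diagonal of a commutator. The argument also covers every alphabet whose letters have equal modulus.
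\end{abstract}

\section{Introduction}

Let $k,l \in \{\pm 1\}^{\Z}$. The tridiagonal sign operator $A^{k,l}$ acts on $\ell^2(\Z)$ by
\[(A^{k,l}u)_j := k_{j-1}u_{j-1} + l_ju_{j+1}.\]
We identify operators with their matrices and write $A_N$ for the section of $A$ formed by the rows and columns $1,\ldots,N$. The finite tridiagonal sign matrices are then the sections $A^{k,l}_N$ with $N \geq 2$. With $\spec(\cdot)$ standing for the spectrum, the two sets to be compared are
\[\sigma_\infty := \bigcup_{N \geq 2}\ \bigcup_{k,l} \spec(A^{k,l}_N), \qquad \pi_\infty := \bigcup_{k,l \text{ periodic}} \spec(A^{k,l}).\]
Both lie in the almost sure spectrum of the random hopping matrix of Feinberg and Zee. Chandler-Wilde, Chonchaiya and Lindner proved that $\sigma_\infty \subset \pi_\infty$ and conjectured that the smaller set is dense in the larger (\cite{CCL1}, \cite{CCL2}). Hagger \cite{Ha1} settled this conjecture. His theorem transfers results on $\pi_\infty$, such as its density in the unit disk \cite{CD}, to finite matrices.

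The proof in \cite{Ha1} computes the periodic spectra by a block Fourier transform, expands the determinant of the symbol, block diagonalizes a block circulant matrix, and uses a double eigenvalue of that matrix to delete a row and a column. The last two steps could be replaced by the classical formulas for characteristic polynomials of periodic tridiagonal matrices (\cite{ER}, \cite{Ro}), but one would still need Floquet theory to describe the periodic spectra. Here all four steps are replaced by one matrix identity, $p(A) = W$, where $W$ is a sum of two shifts. Read on $\ell^2(\Z)$, it locates the spectrum of $A$. Read on arbitrary sequences, it produces eigenvectors of the sections of $A$.

The identity itself is known. It goes back to Na\u{\i}man \cite{Na}, it is part of the ``magic formula'' of Damanik, Killip and Simon \cite[Theorem 3.1]{DKS}, and for sign operators it is deduced from the symbol calculus in \cite{Ha2}. We prove it directly by comparing outermost diagonals, a standard device for commuting difference operators (cf.\ \cite[Section 3]{DKS}). Our approximating eigenvalues are of the same kind as those in \cite{Ha1}, and the reflection that gives $\sigma_\infty \subset \pi_\infty$ is the idea of \cite[Theorem 4.1]{CCL2}. What we add is the short route through these ideas. No result of the papers cited is used in the proof.

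\section{One Lemma and a Theorem}

We prove Hagger's theorem in full, including the inclusion that \cite{Ha1} quotes from \cite{CCL2}.

\begin{thm} \label{thm}
The set $\sigma_\infty$ is contained in $\pi_\infty$ and is dense in it.
\end{thm}

We begin by making the periodic operators symmetric. Let $k$ and $l$ have period $m$, and define $a_j \in \{1,i\}$ by $a_j^2 = k_jl_j$. Let $D := \diag(d_j)$, where $d_0 = 1$ and $d_{j+1}/d_j = a_j/l_j$ for $j \in \Z$. Then $A := D^{-1}A^{k,l}D$ is given by
\begin{equation} \label{sym}
(Au)_j = a_{j-1}u_{j-1} + a_ju_{j+1}.
\end{equation}
So $A$ is $m$-periodic and equal to its transpose. Because $D$ is unitary and diagonal,
\begin{equation} \label{gauge}
\spec(A) = \spec(A^{k,l}) \qquad \text{and} \qquad \spec(A_N) = \spec(A^{k,l}_N) \subset \sigma_\infty \quad (N \geq 2).
\end{equation}

The lemma is Na\u{\i}man's identity. It concerns band matrices, so both sides may be applied to any sequence in $\C^{\Z}$, square summable or not.

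\begin{lem} \label{lem}
Let $A$ be given by \eqref{sym} with an $m$-periodic sequence of non-zero numbers $a_j$, and let $(Wu)_j := u_{j-m} + u_{j+m}$. Then $p(A) = W$ for some polynomial $p$ of degree $m$.
\end{lem}

\begin{proof}
For $s \geq 0$, the last non-zero entry in row $0$ of $A^s$ is $a_0 \cdots a_{s-1}$, in column $s$. We can therefore choose the coefficients of a polynomial $p$ of degree $m$ one after another, from the top down, so that $B := p(A) - W$ satisfies
\[B_{0,s} = 0 \quad \text{for all } s \geq 0.\]
The band matrix $B$ is symmetric. It commutes with $A$, since $A$ is $m$-periodic and hence commutes with $W$.

Suppose that $B \neq 0$, and let $r$ be the largest integer for which the diagonal $(B_{j,j+r})_{j \in \Z}$ is non-zero. By symmetry, $r \geq 0$. At the position $(j,j+r+1)$, the equation $AB = BA$ reads
\[a_jB_{j+1,j+1+r} = B_{j,j+r}\,a_{j+r}.\]
Thus if one entry of this diagonal vanishes, all of them do. But $B_{0,r} = 0$, a contradiction.
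\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Density.} Let $\lambda \in \pi_\infty$ and let $U \subset \C$ be an open neighbourhood of $\lambda$. By \eqref{gauge}, $\lambda \in \spec(A)$ for one of the operators $A$ constructed above. Take $p$ and $W$ from Lemma \ref{lem}. As $W$ is self-adjoint with norm at most $2$,
\[p(\lambda) \in \spec(p(A)) = \spec(W) \subset [-2,2].\]
Non-constant polynomials are open maps, so there is a $\mu \in U$ with
\[p(\mu) = 2\cos\theta, \qquad \theta = \pi s/n,\]
for some integers $0 < s < n$, where we may take $n \geq 3$. Let $u \in \C^{\Z}$ solve the recurrence $Au = \mu u$ with $u_0 = 0$ and $u_1 = 1$. Then $Wu = p(A)u = p(\mu)u$, and in particular
\[u_{(j-1)m} + u_{(j+1)m} = 2\cos\theta \cdot u_{jm} \qquad (j \in \Z).\]
Since $u_0 = 0$, induction gives $u_{jm} = u_m\sin(j\theta)/\sin\theta$ for $j \geq 0$. Hence $u_0 = u_{nm} = 0$, which makes $(u_1,\ldots,u_{nm-1})$ an eigenvector of $A_{nm-1}$ with eigenvalue $\mu$. By \eqref{gauge}, $\mu \in U \cap \sigma_\infty$.

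\emph{Inclusion.} Let $F$ be a finite tridiagonal sign matrix and $Fx = \lambda x$ with $x \neq 0$. Reversing the order of the indices gives $\hat F$ and $\hat x$ with $\hat F\hat x = \lambda\hat x$. Repeat the four blocks $F$, $(0)$, $\hat F$, $(0)$ along the diagonal of a bi-infinite matrix, and fill the gaps in its first sub- and superdiagonal with $1$. The result is a periodic sign operator $C$, and the matching periodic sequence
\[u := (\ldots,\ x,\ 0,\ -\hat x,\ 0,\ \ldots)\]
satisfies $Cu = \lambda u$. Indeed, in the rows through $F$ or $\hat F$ the inserted entries multiply zeros of $u$, and in the remaining rows the two neighbours of the separating zero cancel. Now keep $q$ consecutive copies of $(x,0,-\hat x,0)$ and replace the rest of $u$ by zeros. The resulting $v \in \ell^2(\Z)$ violates the equation only at the two separating zeros that bound it, so that
\[\|(C - \lambda I)v\|^2 = 2|x_1|^2, \qquad \|v\|^2 = 2q\|x\|^2.\]
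As $q$ is arbitrary, $C - \lambda I$ has no bounded inverse. Thus $\lambda \in \spec(C) \subset \pi_\infty$.
\end{proof}

The proof also yields a rate. Given $\lambda \in \spec(A)$ and $n \geq 3$, choose $0 < s < n$ such that $t := 2\cos(\pi s/n)$ is within $2\pi/n$ of $p(\lambda)$. We have seen that all $m$ roots of $p - t$ are eigenvalues of $A_{nm-1}$. The leading coefficient $(a_0 \cdots a_{m-1})^{-1}$ of $p$ has modulus $1$, so the distances from $\lambda$ to these roots have product $|p(\lambda) - t|$. Consequently,
\[\dist\bigl(\lambda,\spec(A^{k,l}_{nm-1})\bigr) \leq (2\pi/n)^{1/m} \qquad \text{for all } \lambda \in \spec(A^{k,l}).\]

Finally, it is remarked in \cite{Ha1}, without details, that $\{\pm 1\}$ may be replaced by any alphabet whose letters have the same non-zero modulus. The proof above covers this case. One takes for $(a_j)$ any $m$-periodic choice of square roots of $k_jl_j$, and fills the gaps in $C$ with one fixed letter instead of $1$. The assumption on the moduli is needed only to make $D$ unitary.

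\end{document}
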